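\documentclass[oneside,reqno]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{lemma}[equation]{Lemma}
\newcommand\RR{\mathbb R}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\e{\varepsilon}
\newcommand\Add{\mathrm{Add}}
\newcommand\dist{\mathrm{dist}}
\newcommand\one{\mathbf 1}

\begin{document}

\title{Coarse approximation of the tropical wave dynamic by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kalinin and Shkolnikov that the wave dynamic on tropical series in a rational polygon can be slightly changed so that it visits only smooth or nodal curves. The polygon is rounded by one Minkowski sum, and the changed dynamic consists of convex combinations of states of the original one. The statement needs a correction: an example shows that one cannot always both send all waves from the given points and shorten them all by the same amount. We prove the theorem with either one of these two requirements kept.
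\end{abstract}
\maketitle

\subsection{Motivation and history}
Wave operators on tropical series were introduced by N.~Kalinin and M.~Shkolnikov in \cite{KS} as scaling limits of sandpile waves. A wave shrinks a face of a tropical curve until the curve passes through a given point. The application to sandpiles in \cite{sand} requires all curves met on the way to be smooth or nodal. The concluding theorem of \cite{KS} (Theorem~3 of the arXiv version) arranges this by slightly changing the polygon, the initial series, and the size of each wave. Its proof uses a sequence of blow-ups at each corner, a contraction estimate for waves, and a case analysis of how the sides of a shrinking face disappear.

We need none of these. After rounding the polygon, the whole dynamic lives on one explicit finite set of monomials. If each of them is the only minimal one somewhere, then the curve is smooth or nodal, and this condition is convex in the coefficients.

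From \cite{KS} we take the estimate \eqref{eq_slope}, the idea of a unimodular polygon with a ``nice'' quasi-degree, the shape of the initial polynomial, and the description of waves and their limit. The proof of the theorem below includes all that it needs of these. The closest later work is \cite{multi}, where an approximation theorem is proved in any dimension, on compact subsets of the interior of a compact domain. There ``smooth or nodal'' is expressed as the absence of lattice points other than vertices in the dual cells, and we use the same point of view. The convexity we rely on is of the kind familiar from secondary fans, \cite[Chapter~7]{GKZ}.

In \cite{KS} the waves are sent from a given finite set $P$, and every increment $e_k$ is replaced by $e_k-Mh$ with one constant $M$. Taken together, these two requirements make the statement false. It becomes true, for every order of the waves, if $M$ may depend on $k$. It also becomes true with one $M$ if the same product is first subdivided into shorter waves, sent from auxiliary points. We prove both versions, with all the other assertions unchanged.

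\subsection{Plan of this paper, main objects}
Section~\ref{sec_series} contains the definitions. In Section~\ref{sec_round} we construct the polygon $\Delta'$ and the finite set $\A$ of gradients. The key notion, a \emph{strict} coefficient vector, appears in Section~\ref{sec_faces}. Section~\ref{sec_dynamic} treats the dynamic and Section~\ref{sec_coarse} its perturbation. Section~\ref{sec_example} contains the counterexample and is not used in the proof. The theorem is stated in Section~\ref{sec_summary}.

\section{Tropical series on $\QQ$-polygons}\label{sec_series}

A \emph{monomial} is an affine function on $\RR^2$ with gradient in $\ZZ^2$. A \emph{$\QQ$-polygon} $\Delta\ne\RR^2$ is a finite intersection of closed half-planes of rational slopes, with non-empty interior. It may be unbounded. For a side $S$, let $n_S$ be the primitive inward normal and $\lambda_S$ the monomial with gradient $n_S$ that vanishes on $S$.

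A monomial $\mu$ with gradient $v$ that is non-negative on $\Delta$ satisfies
\begin{equation}\label{eq_slope}
\mu(z)\geq |v|\,\dist(z,\partial\Delta),\qquad z\in\Delta.
\end{equation}
Hence an infimum $f\geq0$ of monomials on $\Delta$ is, locally in $\Delta^\circ$, a minimum of finitely many. A monomial $\mu$ \emph{touches} $f$ at $z$ if $\mu\geq f$ on $\Delta$ and $\mu(z)=f(z)$. The \emph{curve} $C(f)\subset\Delta^\circ$ is the set where $f$ is not smooth, that is, where two different monomials touch $f$.

\begin{definition}
Such an $f$ is a \emph{$\Delta$-tropical series} if $f|_{\partial\Delta}=0$, and a \emph{$\Delta$-tropical polynomial} if in addition finitely many monomials suffice. A polynomial equals $d_S\lambda_S$ near a generic point of each side $S$, and $(d_S)$ is its \emph{quasi-degree}. The curve $C(f)$ is \emph{smooth or nodal} if near each of its points $f$ is
\[
\min(0,x),\quad \min(0,x,y),\quad\text{or}\quad \min(0,x,y,x+y),
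\]
up to translations, $SL(2,\ZZ)$, and adding a monomial. It is \emph{smooth} if the third model does not occur.
\end{definition}

\begin{definition}
For a finite $P\subset\Delta^\circ$, let $G_Pf$ be the infimum of all $\Delta$-tropical series $\varphi\geq f$ with $P\subset C(\varphi)$. The operator $G_q=G_{\{q\}}$ is a \emph{wave}. It is \emph{trivial} on $f$ if $q\in C(f)$. The \emph{canonical} monomial of $f$ with gradient $v$ is the lowest one that is $\geq f$ on $\Delta$. The operator $\Add_v^e$ raises it by $e$ and keeps the other canonical monomials.
\end{definition}

For empty $P$ there is nothing to approximate, so we assume $P\neq\varnothing$.

\begin{lemma}\label{lem_least}
The function $G_P0_\Delta$ is bounded, and it is the least element of the family of all infima of monomials $\varphi$ with $\varphi\geq0$ on $\Delta$ and $P\subset C(\varphi)$. (No boundary condition is imposed on $\varphi$.)
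\end{lemma}
\begin{proof}
Put $\lambda=\min_S\lambda_S$. The family contains $\sum_{p\in P}\min(\lambda,\lambda(p))$. So its infimum $F$ is a bounded $\Delta$-tropical series, and it remains to check that $P\subset C(F)$. For $p\in P$ take members $\varphi_k$ with $\varphi_k(p)\to F(p)$, and two monomials touching $\varphi_k$ at $p$. By \eqref{eq_slope} their gradients are bounded, hence constant along a subsequence. The two limit monomials touch $F$ at $p$.
\end{proof}

\section{How to round a polygon}\label{sec_round}

Fix $\Delta$, $P$ and $\e>0$, and put $F=G_P0_\Delta$. Choose $r>0$ less than $\dist(P,\partial\Delta)$. Choose $R>2\max_PF/r$ greater than the lengths of all primitive normals of $\Delta$, and then $0<\delta<\e/R$.

Let $Z\subset\Delta$ be a compact polygon whose primitive normals are exactly the primitive vectors of length at most $R$. For example, take a Minkowski sum of short segments orthogonal to these vectors. For a small $t>0$ put
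\[
\Delta'=(1-t)\Delta+tZ\subset\Delta .
\]
Write $\Delta$ as the sum of a compact set and a cone. Then we see that, for $t$ small enough, every point of $\Delta$ is within $\delta$ of $\Delta'$, and $\Delta'$ contains the discs of radius $r$ around the points of $P$. From now on $S,S'$ denote sides of the $\QQ$-polygon $\Delta'$.

\begin{lemma}\label{lem_corners}
All $n_S$ have length at most $R$. The two normals at a corner of $\Delta'$ form a basis of $\ZZ^2$, and one of them is longer than $R/2$.
\end{lemma}
\begin{proof}
The normal fan of a Minkowski sum is the common refinement of the normal fans of the summands, and the normals of $\Delta$ are among those of $Z$. So the normals of $\Delta'$ are normals of $Z$, and the normals $n,n'$ at a corner are consecutive ones. The triangle $0,n,n'$ lies in the disc of radius $R$, so its only lattice points are its vertices. By Pick's formula $n,n'$ is a basis. The primitive vector $n+n'$ points between $n$ and $n'$, hence $|n+n'|>R$.
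\end{proof}

Put $F'=G_P0_{\Delta'}$. By Lemma~\ref{lem_least}, $F'\leq F$ on $\Delta'$. If $j$ is an integer with $j|n_S|>R/2$, then $j\lambda_S>F'$ on $P$ by \eqref{eq_slope}. Lemma~\ref{lem_least}, applied to $\min(F',j\lambda_S)$, then gives $F'\leq j\lambda_S$ on $\Delta'$. Let $d_S$ be the least positive integer with $F'\leq d_S\lambda_S$. By Lemma~\ref{lem_corners},
\begin{equation}\label{eq_nice}
d_S|n_S|\leq R,\qquad \min(d_S,d_{S'})=1\ \text{ for adjacent } S,S'.
\end{equation}

\begin{definition}
Let $\A=\{jn_S\}$, where $S$ is any side and $0\leq j\leq d_S$. For $v=jn_S$ put $\lambda_v=j\lambda_S$. We call the vectors $d_Sn_S$ \emph{outer} and the other elements of $\A$ \emph{inner}. Put $\beta=\min_Sd_S\lambda_S$.
\end{definition}

\begin{lemma}\label{lem_outside}
If a monomial $\mu$ is non-negative on $\Delta'$ and its gradient is not in $\A$, then $\mu>\beta$ in the interior of $\Delta'$.
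\end{lemma}
\begin{proof}
If the minimum of $\mu$ on $\Delta'$ is attained along a side $S$, then $\mu\geq j\lambda_S$ with $j>d_S$. Otherwise it is attained only at a corner $S\cap S'$. Then the gradient is $in_S+jn_{S'}$ with integers $i,j\geq1$, and $\mu\geq\lambda_S+\lambda_{S'}$. Now use \eqref{eq_nice}.
\end{proof}

Let $\B$ be the convex set of vectors $b\in\RR^\A$ with $b_v=0$ for outer $v$ and $b_v>0$ for inner $v$. Each $b\in\B$ defines a $\Delta'$-tropical polynomial
\[
f_b=\min_{v\in\A}(\lambda_v+b_v)\leq\beta .
\]
Since $F'\leq\beta$, only monomials with gradients in $\A$ touch $F'$ at interior points. So $F'=f_c$, where $c_v=\sup_{\Delta'}(F'-\lambda_v)$. The minimality of $d_S$ and the fact that $F'\not\equiv0$ give $c\in\B$.

\begin{proposition}\label{prop_close}
We have $0\leq F-F'<\e$ on $\Delta'$, and $F<\e$ on $\Delta\setminus\Delta'$.
\end{proposition}
\begin{proof}
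The formula for $f_c$ defines an $R$-Lipschitz function on $\RR^2$, non-negative on $\Delta'$ and negative outside. Thus $f_c+R\delta\geq0$ on $\Delta$, and Lemma~\ref{lem_least} gives $F\leq f_c+R\delta$ on $\Delta$.
\end{proof}

\section{Faces and convexity}\label{sec_faces}

\begin{definition}
The \emph{face} of $v\in\A$ is the set of points of $\Delta'$ where $\lambda_v+b_v=f_b$. A vector $b\in\B$ is \emph{tight} if all faces are non-empty. It is \emph{strict} if each $\lambda_v+b_v$ is the only minimal monomial of $f_b$ at some point of $\Delta'$.
\end{definition}

\begin{remark}\label{rem_boundary}
By \eqref{eq_nice}, $\beta\leq R\,\dist(\cdot,\partial\Delta')$. Therefore the faces of inner $v$ stay at distance at least $b_v/R$ from $\partial\Delta'$. In particular $f_b=\beta$ near the boundary, and all $f_b$ have the quasi-degree $(d_S)$.
\end{remark}

\begin{lemma}\label{lem_convex}
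A convex combination of tight vectors is strict if a strict vector enters it with positive weight.
\end{lemma}
\begin{proof}
Fix $v$. For each of the vectors choose a point in the face of $v$. For the strict vector choose it so that $v$ alone is minimal there. Take the convex combination of these points with the same weights. For $w\neq v$, the expression $\lambda_w(z)+b_w-\lambda_v(z)-b_v$ is affine in the pair $(z,b)$. It is non-negative on all the chosen pairs and positive on the strict one, so it is positive on their combination.
\end{proof}

\begin{lemma}\label{lem_nodal}
If $b$ is strict, then $C(f_b)$ is smooth or nodal.
\end{lemma}
\begin{proof}
Let $z\in C(f_b)$, and let $N$ be the convex hull of the gradients of the monomials of $f_b$ that are minimal at $z$. Suppose that a lattice point $w\in N$ is not a vertex. A convex combination $\mu$ of the monomials at the vertices has gradient $w$, and it touches $f_b$ at $z$. By Lemma~\ref{lem_outside}, $w\in\A$. Now $\lambda_w+b_w\geq\mu$ at $z$, hence everywhere. So $\lambda_w+b_w$ is nowhere below all the monomials at the vertices, which contradicts strictness.

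Thus all lattice points of $N$ are vertices. No two of them are congruent modulo $2$, so there are at most four. By Pick's formula any three span a triangle of area $1/2$. If there are four, each diagonal halves the area, so $N$ is a parallelogram. Hence $N$ is a primitive segment, a triangle of area $1/2$, or a parallelogram of area $1$. These are the three local models.
\end{proof}

For a small $\eta>0$ define $b^0\in\B$ and the initial polynomial $g$ by
\[
b^0_{jn_S}=\eta\,(1-j/d_S)^2,\qquad g=f_{b^0}.
\]

\begin{proposition}\label{prop_g}
For $\eta$ small enough, $b^0$ is strict, $b^0\leq c$, $g<\e$, the curve $C(g)$ is smooth, and $G_Pg=F'$.
\end{proposition}
\begin{proof}
For small $\eta$ we have $g\leq\eta<\e$ and $b^0\leq c$. Then $0\leq g\leq F'$, so $G_Pg=F'$. A monomial with gradient $jn_S\neq0$ can be minimal only where $\lambda_S\leq\eta$.

Fix $S$ and $0\leq j\leq d=d_S$. Near an interior point of $S$ take $z$ with $\lambda_S(z)=2\eta(d-j)/d^2$ and with all other $\lambda_{S'}(z)>\eta$. The monomial with gradient $in_S$ takes at $z$ the value $\eta\big((i-j)^2+d^2-j^2\big)/d^2$. So $jn_S$ alone is minimal at $z$, and $b^0$ is strict.

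By Lemma~\ref{lem_nodal} it remains to exclude parallelograms. If several sides have no common point, then the sum of their $\lambda_S$ has a positive minimum on $\Delta'$. So for small $\eta$, the gradients that are minimal at a given point come from one side or from two adjacent sides. By \eqref{eq_nice} all of them but at most one lie on a line, so they cannot span a parallelogram.
\end{proof}

\section{Dynamic generated by waves}\label{sec_dynamic}

Let $\one_v\in\RR^\A$ be the basis vector of $v$. For a tight $b$ the monomials $\lambda_w+b_w$ are canonical, and by Lemma~\ref{lem_outside} the other canonical monomials are $\geq\beta$. Therefore $\Add_v^sf_b=f_{b+s\one_v}$ for inner $v$ and $s\geq0$. Define the \emph{gap} of $v$ at $q$ as
\[
\min_{w\in\A\setminus\{v\}}\big(\lambda_w(q)+b_w\big)-\big(\lambda_v(q)+b_v\big).
\]

\begin{lemma}\label{lem_wave}
Let $b$ be tight, and let an inner $v$ have gap $e>0$ at an interior point $q$. Then $b'=b+e\one_v$ is tight and $G_qf_b=f_{b'}$.
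\end{lemma}
\begin{proof}
The face of $v$ still contains $q$, and the other faces can only grow. So $b'$ is tight. Also $f_{b'}\geq f_b$ and $q\in C(f_{b'})$.

Let $\varphi\geq f_b$ be any series with $q\in C(\varphi)$. Every monomial above $\varphi$ with gradient other than $v$ is above $f_{b'}$, by tightness or by Lemma~\ref{lem_outside}. One of them touches $\varphi$ at $q$, so $\varphi(q)\geq f_{b'}(q)=\lambda_v(q)+b'_v$. Hence the monomials above $\varphi$ with gradient $v$ are also above $f_{b'}$, and $\varphi\geq f_{b'}$.
\end{proof}

\begin{proposition}\label{prop_dynamic}
For any $q_1,q_2,\ldots\in P$ we have $G_{q_k}\cdots G_{q_1}g=f_{b^k}$ with $b^k\leq c$ tight. Each non-trivial wave raises one inner coefficient. If every point of $P$ occurs infinitely often, then $f_{b^k}\to F'$ uniformly.
\end{proposition}
\begin{proof}
Let $b\leq c$ be tight, and let $v$ have gap $e>0$ at $q\in P$. As $q\in C(f_c)$, some $w\neq v$ is minimal for $f_c$ at $q$. Then
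\[
\lambda_v(q)+c_v\geq\lambda_w(q)+c_w\geq\lambda_w(q)+b_w\geq\lambda_v(q)+b_v+e .
\]
So $c_v\geq b_v+e>0$, and $v$ is inner. Lemma~\ref{lem_wave} and induction give the first two assertions.

The vectors $b^k$ increase to a limit $b^\infty\leq c$, and $f_{b^k}\to f_{b^\infty}$ uniformly. At each $p\in P$ the minimum in $f_{b^k}$ is attained twice for infinitely many $k$, hence also in the limit. By Lemma~\ref{lem_least}, $f_{b^\infty}\geq F'=f_c\geq f_{b^\infty}$.
\end{proof}

\section{Coarse approximation of the dynamic}\label{sec_coarse}

Consider tight vectors $b^k=b^{k-1}+e_k\one_{v_k}$, $k=1,\dots,m$, with $v_k$ inner and $e_k>0$. Choose positive numbers $M_k$ with
\begin{equation}\label{eq_M}
M_1/e_1\leq M_2/e_2\leq\dots\leq M_m/e_m ,
\end{equation}
for instance $M_k=e_k$. Put $f_0=g$ and $f_k=\Add_{v_k}^{e_k-M_kh}f_{k-1}$.

\begin{proposition}\label{prop_smooth}
For small $h>0$, the curves of all $\Add_{v_k}^sf_{k-1}$, $0\leq s\leq e_k-M_kh$, are smooth or nodal. As $h\to0$, the curve $C(f_m)$ tends to $C(f_{b^m})$ in the Hausdorff distance.
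\end{proposition}
\begin{proof}
Put $\theta_k=1-M_kh/e_k$, so that $1>\theta_1\geq\dots\geq\theta_m>0$ for small $h$. Summation by parts gives
\[
\tilde b^k:=b^0+\sum_{i=1}^k\theta_i(b^i-b^{i-1})
=(1-\theta_1)\,b^0+\sum_{i=1}^{k-1}(\theta_i-\theta_{i+1})\,b^i+\theta_k\,b^k .
\]
By Lemma~\ref{lem_convex}, all $\tilde b^k$ are strict, and so are the points of the segments between consecutive ones, starting from $\tilde b^0=b^0$. Thus $f_k=f_{\tilde b^k}$, and Lemma~\ref{lem_nodal} gives the first assertion.

Let $f,f'$ be the functions $f_m,f_{b^m}$ in either order. Then $|f-f'|\leq\sigma:=h\sum M_k$. By Remark~\ref{rem_boundary} they coincide within a distance $\rho>0$ of $\partial\Delta'$, where $\rho$ does not depend on $h$. Let $3\sigma<\rho$, and let $z\in C(f)$ be at distance at least $\rho$ from the boundary. Suppose that $C(f')$ misses the closed disc of radius $3\sigma$ around $z$. Then $f'$ is a monomial on this disc, and some monomial $\mu$ with a different gradient touches $f$ at $z$. The affine function $\mu-f'$ is at least $-\sigma$ on the disc and at most $\sigma$ at its center. This is impossible, since its gradient has length at least $1$. So the two curves are $3\sigma$-close.
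\end{proof}

Equal constants $M_k=M$ satisfy \eqref{eq_M} when the increments do not increase. This can always be arranged.

\begin{lemma}\label{lem_split}
Any product of non-trivial waves from Proposition~\ref{prop_dynamic} can be subdivided into waves, sent from interior points of $\Delta'$, whose increments do not increase. The result of the product and the continuous family of curves leading to it stay the same.
\end{lemma}
\begin{proof}
Let $b$ be tight and let an inner $v$ have gap $e>0$ at $q$. The gap of $v$ is continuous, and it is non-positive on $\partial\Delta'$. So it takes any value $s\in(0,e]$ at some interior point $q'$, and $\Add_v^sf_b=G_{q'}f_b$ by Lemma~\ref{lem_wave}. Repeating this, we split the $k$-th wave into $N_k$ waves with increment $e_k/N_k$. Choose $N_1,N_2,\dots$ successively so that $e_k/N_k$ does not increase.
\end{proof}

\begin{remark}
Strictness is an open condition. So if no wave contracts its face to a point or a segment, that is, if all $b^k$ are strict, then equal constants work without any subdivision.
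\end{remark}

\section{Why the original statement needs a correction}\label{sec_example}

The argument in \cite{KS} assumes that a shortened wave cannot contract its face. However, shortening the earlier waves in the neighboring faces has made this face smaller. Suppose that after the $k$-th wave the minimal monomials at some point are $\mu'$, $\mu''$ and $\mu=(\mu'+\mu'')/2$. Let them have been raised $n'$, $n''$ and $n$ times, with
\begin{equation}\label{eq_bad}
n'+n''\geq2n .
\end{equation}
If every increment is decreased by the same small amount $Mh$, we get $\mu\geq(\mu'+\mu'')/2$. Then $f_k=\min(\mu',\mu'')$ near this point, and $C(f_k)$ has an edge of even weight. We show that \eqref{eq_bad} can be unavoidable.

Let $H=1000$ and $\e=1/100$. Let $\Delta$ have the vertices $(0,H)$, $(-H,0)$, $(-H,-2H)$, $(H,0)$, and let $P$ consist of the six points in the table below.

\begin{proposition}\label{prop_example}
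Take any $\Delta'$ and $g$ satisfying a) and b) of Theorem~\ref{th_main}. Apply to $g$ any product of non-trivial waves from points of $P$ whose result $G$ is $\e$-close to $G_Pg$. Then \eqref{eq_bad} occurs at some step.
\end{proposition}
\begin{proof}
Denote by $\mu_0,\dots,\mu_6$ the current canonical monomials with the gradients
\[
(0,0),\ (-1,1),\ (1,0),\ (1,-1),\ (0,-1),\ (-1,-1),\ (-1,0).
\]
By \eqref{eq_slope}, $G_P0_\Delta\geq\min(1,\dist(\cdot,\partial\Delta))$, so b) gives $\Delta'\supset(1-2\e/H)\Delta$. Hence for $g$ the constant terms of $\mu_1,\dots,\mu_6$ are within $2\e$ of $H$. Any gradient outside our list has minimum at most $-2H$ on $\Delta$. Since $P\subset\Delta/10$, the corresponding monomial exceeds $H$ on $P$. The initial values, up to $2\e$, are as follows. All non-constant monomials not listed in a row exceed $H-12$ at its point.
\[
\begin{array}{l|l|l}
\text{point}&\text{monomials}&\text{values minus }H\\ \hline
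p_1=(-100,-195)&\mu_1,\ \mu_2&-95,\ -100\\
p_2=(-80,-1)&\mu_2,\ \mu_3&-80,\ -79\\
p_3=(60,3)&\mu_5,\ \mu_6,\ \mu_1&-63,\ -60,\ -57\\
p_4=(1,40)&\mu_3,\ \mu_4,\ \mu_5&-39,\ -40,\ -41\\
p_5=(11,11)&\mu_5,\ \mu_0&-22,\ -H\\
p_6=(-10,10)&\mu_3,\ \mu_0&-20,\ -H
\end{array}
\]
Let $\mu_0^*,\dots,\mu_6^*$ have the same gradients, with constant terms exceeding that of the initial $\mu_1$ by $-16,0,5,4,5,6,3$. In each row the starred monomials take exactly the same value. By Lemma~\ref{lem_least}, $G_Pg\leq\min_i\mu_i^*$. So the \emph{deficits} $D_i=\mu_i^*-\mu_i$ are always non-negative. Initially $D_1=0$, $D_0>900$, and $(D_2,\dots,D_6)$ is within $4\e$ of $(5,4,5,6,3)$. (Tracking deficits is an idea from \cite{multi}.)

A non-trivial wave raises the lowest canonical monomial at its point to the level of the second lowest, see \cite{KS}. The ranges of values of the non-constant monomials in the first four rows are disjoint from each other and from those in the last two. So at each of $p_1,\dots,p_4$, the constant $\mu_0$ is either minimal or above all listed monomials. Therefore a wave either raises $\mu_0$ and leaves $D_0>18$, or replaces the largest deficit in its row by the second largest. It follows that every deficit is always either zero or at least the initial $D_6$.

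For $G_Pg$ all waves are trivial. Reading the rows in the order $6,1,2,6,5,4,3$ shows that all its deficits vanish. By $\e$-closeness they vanish for $G$ as well.

The monomial $\mu_1$ is never raised. The monomial $\mu_6$ can be raised only when $D_6>D_5$, that is, when $D_5=0$. So it is raised exactly once, after all raises of $\mu_5$. If $\mu_5$ is raised at least twice, then \eqref{eq_bad} holds for $\mu_5,\mu_6,\mu_1$ at $p_3$.

Otherwise $D_5$ drops to zero in one step. Before this step $D_4<D_5$, so $\mu_4$ has not been raised, and neither has $\mu_6$. Thus the zero deficit came to $\mu_5$ from $\mu_0$, and to $\mu_0$ from $\mu_3$. So $\mu_3$ has already been raised and $D_3=0$. Afterwards $\mu_4$ is raised exactly once, and \eqref{eq_bad} holds for $\mu_3,\mu_4,\mu_5$ at $p_4$.
\end{proof}

Passing to canonical forms during the shortened dynamic does not affect this count. Indeed, once raised, $\mu_3$ and $\mu_5$ remain the lowest monomials at $(-100,100)$ and $(100,100)$ respectively.

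\section{Summary}\label{sec_summary}

\begin{theorem}\label{th_main}
Let $\Delta$ be a $\QQ$-polygon, bounded or not. Let $P\subset\Delta^\circ$ be finite and let $\e>0$. There are a $\QQ$-polygon $\Delta'\subset\Delta$, containing $P$ in its interior, and a $\Delta'$-tropical polynomial $g$ with the following properties.
\begin{enumerate}[a)]
\item We have $g<\e$ and $G_Pg=G_P0_{\Delta'}$, and $C(g)$ is smooth.
\item We have $0\leq G_P0_\Delta-G_Pg<\e$ on $\Delta'$, and $G_P0_\Delta<\e$ on $\Delta\setminus\Delta'$.
\end{enumerate}
For any sequence $q_1,q_2,\ldots\in P$, all $G_{q_k}\cdots G_{q_1}g$ have the quasi-degree of $G_Pg$. They converge to $G_Pg$ uniformly if each point of $P$ occurs infinitely often. Take any one of them and, omitting trivial waves, write it as
\[
G=G_{q_m}\cdots G_{q_1}g=\Add_{v_m}^{e_m}\cdots\Add_{v_1}^{e_1}g,\qquad e_k>0 .
\]
\begin{enumerate}[a),start=3]
\item None of these waves is applied to a face that meets $\partial\Delta'$.
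\end{enumerate}
Take any positive $M_k$ with $M_k/e_k$ non-decreasing. Put $f_0=g$ and $f_k=\Add_{v_k}^{e_k-M_kh}f_{k-1}$. Then for all small $h>0$:
\begin{enumerate}[a),start=4]
\item the curves $C(f_k)$, and all curves met while passing from $f_{k-1}$ to $f_k$, are smooth or nodal;
\item $C(f_m)$ is $\e$-close to $C(G)$.
\end{enumerate}
Moreover, the same $G$ can be written as a product of waves from interior points of $\Delta'$, subdividing the given one, for which c), d), e) hold with all $M_k$ equal to one arbitrary constant $M>0$.
\end{theorem}

\begin{proof}
Propositions~\ref{prop_g} and~\ref{prop_close} give a) and b). Proposition~\ref{prop_dynamic} and Remark~\ref{rem_boundary} give the convergence, the quasi-degrees, and c). Proposition~\ref{prop_smooth} gives d) and e). Applied after Lemma~\ref{lem_split}, it gives the last assertion.
\end{proof}

By Lemma~\ref{lem_corners} and \eqref{eq_nice}, the polygon $\Delta'$ is also unimodular and the quasi-degree is nice in the sense of \cite{KS}. By Proposition~\ref{prop_example}, the auxiliary points in the last assertion cannot be avoided in general, whatever $\Delta'$, $g$ and order of waves one chooses.

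\end{document}
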